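\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\E}{E}
\allowdisplaybreaks[1]

\title{Connected graphs of bounded degree with the maximum number of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that for every $d\ge4$, a connected graph on $2n$ vertices with
maximum degree at most $d$ has at most $((d-1)(d-1)!)^{n/d}$ perfect matchings
if it is not $d$-regular, and at most $d/(d-1)$ times as many if it is. The
first bound is attained whenever $d$ divides $n$. Together with the cubic case,
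due to Horak and Kim, this determines the maximum for connected $d$-regular
graphs up to a constant factor in every degree.

In addition, a sharp refinement in terms of the number of edges is given.
\end{abstract}

\tableofcontents

\section{Introduction}

How many perfect matchings does a graph lose by being connected? We study this
question for graphs of bounded degree. All graphs are simple, and $\PM(G)$ is
the number of perfect matchings of $G$. Without connectivity the maximum is
known from Br\`egman \cite{Bre} in the bipartite case, and from Kahn and
Lov\'asz (unpublished) and Alon and Friedland in general.

\begin{theorem}[Alon--Friedland \cite{AF}, 2008]
If $G$ has $2n$ vertices and maximum degree at most $d$, then
$\PM(G)\le(d!)^{n/d}$. Disjoint copies of $K_{d,d}$ attain this bound.
\end{theorem}

For cubic graphs, connectivity changes both the growth rate and the shape of
the extremal graph.

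\begin{theorem}[Horak--Kim \cite{HK}, 2022]\label{HK}
For $n\ge6$, a connected cubic graph on $2n$ vertices has at most $4F_{n-1}$
perfect matchings, where $F_n$ is the $n$th Fibonacci number. A ladder with
$K_{3,3}$ inserted at each end attains this bound.
\end{theorem}

Li, Sun and Cui \cite{LSC} have since proved the conjecture of Horak and Kim on
$3$-connected cubic graphs, and Anwar \cite{Anw} has treated sparse graphs
without $4$-cycles. Bounds in terms of the order and size, with no
connectivity assumption, appear in \cite{AAFMT}.

Our main result covers all degrees above three. For $d\ge4$, put
\[
 \lambda=\bigl((d-1)(d-1)!\bigr)^{1/d},\qquad
 \rho=\Bigl(\frac{(d-1)^{d-1}}{(d-1)!}\Bigr)^{1/(d(d-2))}>1 .
\]

\begin{theorem}\label{AA}
Let $d\ge4$, and let $G$ be a connected graph with $2n$ vertices, maximum
degree at most $d$, and $dn-t$ edges.
\begin{enumerate}
\item[(i)] If $G$ is not $d$-regular, that is, if $t\ge1$, then
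$\PM(G)\le\lambda^n\rho^{1-t}\le\lambda^n$.
\item[(ii)] If $G$ is $d$-regular, then $\PM(G)\le\frac d{d-1}\lambda^n$.
\end{enumerate}
\end{theorem}

The first bound in (i) is attained by the graphs of Section~\ref{sec:max}, and
$\lambda^n$ is attained whenever $d\mid n$. The bound in (ii) is attained by
$K_{d,d}$. The maximum over connected $d$-regular graphs is
$\Theta_d(\lambda^n)$, and for $d\mid n$ it lies between $\lambda^n$ and
$\frac d{d-1}\lambda^n$. For instance, the growth rates for $d=4$ and $d=5$ are
$18^{1/4}$ and $96^{1/5}$. The range $d\ge4$ cannot be enlarged: by
Theorem~\ref{HK} the cubic growth rate is the golden ratio, which exceeds
$4^{1/3}$.

We do not classify the cases of equality, nor do we find the exact maximum for
regular graphs. We expect the following.

\begin{conjecture}
If $d\ge4$ divides $n$, then the necklace of Section~\ref{sec:max} has the most
perfect matchings among connected $d$-regular graphs on $2n$ vertices.
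\end{conjecture}

\begin{remark}
Several ingredients are borrowed. The passage to bipartite graphs is from
\cite{AF}, and our separating edges are the ladder-bridges of \cite{HK}. For
$d\le7$ we expand along a column against a product of row weights, as Huber
\cite{Hub} does. We carry a stronger inductive bound when a vertex of low degree
is present, as in \cite{ABW,Anw}. For $d\ge8$ we start from Schrijver's proof
\cite{Sch} of Br\`egman's theorem. Some numerical inequalities for $d\le12$ are
checked by substitution, but no graphs are enumerated.
\end{remark}

\section{The maximal graphs}\label{sec:max}

We begin with the constants used throughout. Put
\[
 N=d-1,\qquad
 A_r=\ln\frac{r^r}{r!}=\sum_{j=1}^{r-1}j\ln\Bigl(1+\frac1j\Bigr),\qquad
 \kappa=\ln\rho=\frac{A_N}{N^2-1},
\]
and $\eta=\ln(d/N)-\kappa$. Define $W(r)=(r!/\rho)^{1/r}$ for $1\le r\le N$ and
$W(d)=\lambda$. Write $f=\ln W$ and $\beta_r=f(r)-f(r-1)$.

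\begin{lemma}\label{basic}\quad
\begin{enumerate}
\item[(i)] We have $\lambda=\rho W(N)$ and $N=\rho^NW(N)$. The number $N\kappa$
increases with $N$ and is less than $1$.
\item[(ii)] We have $\beta_r=\frac{A_r+\kappa}{r(r-1)}$ for $2\le r\le N$, and
$\beta_2>\dots>\beta_d=\kappa$. Hence $W(r)\le\lambda\rho^{r-d}$.
\item[(iii)] The difference $rf(r)-(r-1)f(r-1)$ equals $\ln r$ for
$2\le r\le N$, and $\ln d-\eta$ for $r=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities follow by substitution. The terms $j\ln(1+1/j)$ increase to $1$,
hence so does their mean $A_N/(N-1)$. The number $2A_r/(r(r-1))$ is a weighted
mean of the decreasing terms $\ln(1+1/j)$, so it decreases with $r$. Finally
$\beta_N=N\kappa/(N-1)>\kappa$.
\end{proof}

\begin{definition}
A \textbf{bead} is $K_{d,d}$ with one edge deleted. A \textbf{bead tree} is a
connected graph of maximum degree at most $d$ made from disjoint beads and
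copies of $K_{N,N}$ by adding bridges. A \textbf{necklace} is the $d$-regular
graph made by joining beads in a cycle through their vertices of degree $N$.
\end{definition}

\begin{proposition}
A bead tree with $2n$ vertices and $dn-t$ edges has $\lambda^n\rho^{1-t}$
perfect matchings. The necklace on $2n$ vertices has $\lambda^n+(N!)^{n/d}$.
\end{proposition}

\begin{proof}
The first formula holds for a bead and for $K_{N,N}$. Both of its sides multiply
when two bead trees are joined by a bridge. A perfect matching of a necklace
uses either none or all of the joining edges.
\end{proof}

A path of beads has $t=1$. For arbitrary $n\ge d$, take a connected $d$-regular
bipartite graph of suitable order below $4d$ and insert a path of beads into one
edge. The result is $d$-regular and has at least $\lambda^{n-2d}$ perfect
matchings.

\section{Proof of Theorem~\ref{AA}}

We treat bipartite graphs first. Their two vertex classes are called
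\textbf{rows} and \textbf{columns}. We write $d_v$ for the degree of $v$ and
$c(G)$ for the number of components. Call $G$ \textbf{admissible} if it is
bipartite, has a perfect matching, has maximum degree at most $d$, and has no
$d$-regular component. A subgraph of an admissible graph is admissible if it has
a perfect matching.

An edge is \textbf{useless} if it lies in no perfect matching. A connected graph
with no useless edge is \textbf{elementary}. An edge $uv$ is \textbf{separating}
if $G-u-v$ is disconnected, and the components of $G-u-v$ are then its
\textbf{branches}.

\begin{lemma}\label{elem}
An elementary graph with more than two vertices is $2$-connected. If $uv$ is a
separating edge of it, then a perfect matching that avoids $uv$ matches $u$ and
$v$ into the same branch.
\end{lemma}

\begin{proof}
Exactly one component of $G-v$ is odd, and edges from $v$ to any other component
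are useless. The branches of $uv$ are even, because $uv$ lies in a perfect
matching.
\end{proof}

A \textbf{cluster} is an induced subgraph isomorphic to $K_{d,d}$ with one or
two edges deleted. The next two theorems are proved in
Sections~\ref{sec:small} and~\ref{sec:large}.

\begin{theorem}\label{BB}
If $4\le d\le7$ and $G$ is admissible, then
\[ \PM(G)\le\rho^{c(G)}\prod_{\text{rows }i}W(d_i). \]
\end{theorem}

\begin{theorem}\label{CC}
If $d\ge8$ and $G$ is admissible and has no cluster, then
\[ \PM(G)\le\rho^{c(G)}\prod_{v\in V(G)}W(d_v)^{1/2}. \]
\end{theorem}

\begin{theorem}\label{bip}
If $d\ge4$ and $G$ is admissible with $2n$ vertices and $dn-t$ edges, then
$\PM(G)\le\lambda^n\rho^{c(G)-t}$.
\end{theorem}

\begin{proof}
We induct on the number of edges. The bound is multiplicative over components,
and deleting an edge does not increase it. So we may assume that $G$ is
elementary. By Lemma~\ref{basic}(ii) and Theorems~\ref{BB} and~\ref{CC}, we may
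also assume that $N\ge7$ and that $G$ has a cluster $Q$.

Let $Q$ have $s$ missing edges, and put $z=\PM(Q)/N!$. Then $z=N$ if $s=1$, and
$z\le N-1+1/N$ if $s=2$. If $G=Q$, we need $z\rho^{s-1}\le N$. This holds because
$\rho=(1+1/N)e^{-\eta}$ and $\eta>N^{-2}$ (see Section~\ref{sec:ineq}).

Otherwise let $H=G-V(Q)$, and call the edges between $Q$ and $H$ links. At most
$s$ links meet each side of $Q$. Their number $\ell$ is at least $2c(H)$.
Consider the perfect matchings that use a prescribed set of $2j$ links, $j$ on
each side, and no others. Delete the ends of these links from $H$. Suppose this
removes $e'$ edges and leaves $c'$ components. By induction, the number of these
matchings divided by $\lambda^n\rho^{1-t}$ is at most
\[
 Z\lambda^{-d-j}\rho^{\,c'-1+dj+s-\ell-e'},
\]
where $Z=\PM(Q)$ for $j=0$ and $Z=(d-j)!$ otherwise. Since $G$ is $2$-connected,
$2c'\le\ell-2j+e'$. Put $q=\rho^N/\lambda$. After multiplication by $N$, the
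terms with $j=0,1,2$ are therefore at most
\[
 z\rho^{\,c(H)+s-1-\ell},\qquad q\rho^{\,s-1-\ell/2-e'/2},\qquad
 q^2\rho^{\,s-1-\ell/2}/N .
\]
We must show that their sum over all sets of links is at most $N$.

We have $q<0.57$ and $q\rho^{-1/2}<0.54$, by evaluation for $N\le11$ and by
$q<e/(N!)^{1/N}$ for $N\ge12$. Also $N\kappa>0.743$ and $\rho<1.113$. For $s=2$
these give $N-z/\rho>1.4$ and $N\rho-z/\rho>2.25$.

\textbf{Case 1.} $\ell=2$. For $s=1$ the sum is at most $(N+q)/\rho<N$. For
$s=2$ it is at most $z+q<N$.

\textbf{Case 2.} $\ell=3$, or $\ell=4$ and $H$ is disconnected. If $H$ has no
perfect matching, the sum is at most $4q+q^2<N$. Otherwise at most two sets with
$j=1$ occur, since the two links must enter the same component of $H$. The sum
is then at most $z/\rho+2q+q^2/N<N$.

\textbf{Case 3.} $\ell=4$ and $H$ is connected. Here $e'\ge1$ when $j=1$, so the
sum is at most $(z/\rho+4\cdot0.54+0.05)/\rho<N$.
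\end{proof}

\begin{lemma}[Alon--Friedland \cite{AF}; see also \cite{HK}]\label{cover}
Let $\widetilde G$ be the graph on $V(G)\times\{1,2\}$ with an edge $(v,1)(w,2)$
whenever $v$ and $w$ are adjacent in $G$. Then $\PM(G)^2\le\PM(\widetilde G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{AA}]
Assume $\PM(G)>0$. For bipartite $G$, part (i) is Theorem~\ref{bip}. Otherwise
$\widetilde G$ is connected and admissible, and Lemma~\ref{cover} gives
$\PM(G)^2\le\lambda^{2n}\rho^{1-2t}$.

For (ii), choose an edge $e$ that lies in at most $\PM(G)/d$ perfect matchings.
It is not a bridge, since both sides of a bridge of a regular graph have odd
order. Apply (i) to $G-e$.
\end{proof}

\section{Proof of Theorem~\ref{BB}}\label{sec:small}

Let $R(G)$ be $\PM(G)$ divided by the claimed bound, and put $x_r=1/W(r-1)$.
Rows with equal neighborhoods are \textbf{twins}. A row of degree $r$ is
\textbf{closed} if it belongs to a set of $r$ twins, and \textbf{open}
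otherwise. The following table defines $S_r$ and $\theta$, and we set $S_N=1$.
\[
\begin{array}{c|c|l|l|c}
d&\rho&W(2),\dots,W(N)&S_2,\dots,S_{N-1}&\theta\\\hline
4&1.2068&1.2873,\,1.7067&.983&1.04\\
5&1.1709&1.3069,\,1.7240,\,2.1277&.925,\,.98&1.03\\
6&1.1455&1.3214,\,1.7367,\,2.1395,\,2.5354&.91,\,.97,\,.994&1.02\\
7&1.1266&1.3324,\,1.7463,\,2.1484,\,2.5438,\,2.9349&.897,\,.948,\,.981,\,.997&1.02
\end{array}
\]
Note that $e^{\kappa-\beta_{r+1}}\le S_r$. We prove by induction on the number
of edges that
\begin{equation}\label{strong}
 R(G)\le1,\quad\text{and}\quad R(G)\le S_r
 \text{ if $G$ has an open row of degree $r\le N$.}
\end{equation}

Suppose $e$ is a useless edge at a row of degree $s+1$. Then
$R(G)\le e^{\kappa-\beta_{s+1}}R(G-e)$. If deleting $e$ closes an open row of
degree $r$, then $s\le r$, so the factor is at most $S_r$. Thus \eqref{strong}
follows by induction. Moreover $R$ is multiplicative over components, and
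$R(K_{r,r})=1$. From now on $G$ is elementary and not complete bipartite. In
particular all its rows are open.

The next lemma lets us expand along a column without paying for the components
that this creates.

\begin{lemma}\label{expand}\quad
\begin{enumerate}
\item[(i)] Let $u$ be a column and $2\le p\le N$. For a row $k\sim u$, put
$\sigma_k=S_p$ if $G-u-k$ has an open row of degree $p$, and $\sigma_k=1$
otherwise. Then
\[
 R(G)\le\exp\Bigl(-\sum_{k\sim u}\beta_{d_k}\Bigr)\sum_{k\sim u}\sigma_kx_{d_k}.
\]
\item[(ii)] Let $i$ be a row of degree $r$ and $iu$ a separating edge with $c$
branches. With sums over the rows $k\sim u$ other than $i$,
\[
 W(r)R(G)\le\rho^{c-1}\exp\Bigl(-\sum\beta_{d_k}\Bigr)
 \Bigl(1+W(r-c)\sum x_{d_k}\Bigr).
\]
\item[(iii)] Let $i$ be a row with exactly two neighbors $u,v$. For each other
row $k$ with $\mu_k\ge1$ neighbors in $\{u,v\}$, put $\theta_k=\theta$ if
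$(d_k,\mu_k)=(4,2)$ and $\theta_k=1$ otherwise. Then
\[
 W(2)R(G)\le e^{-\sum\tau_k}\sum y_k,\quad
 y_k=\frac{\theta_k\mu_k}{W(d_k-\mu_k)},\quad
 \tau_k=\ln\frac{W(d_k)}{W(d_k-\mu_k)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) let $H=G-u$ and $\mu_k=\theta_k=1$. In (iii) let $H=G-i-u-v$.
Put $S=S_p$ in (i), and $S=\sigma_k=1$ in the other parts. A \textbf{port} is a
row $k$ of $H$ adjacent to a deleted column. Its degree in $H$ is
$e_k=d_k-\mu_k$.

We have $\PM(G)=\sum_k\mu_k\PM(H-k)$, where the sum is over ports, and every
term is positive. So a component of $H$ that contains a port has one more row
than columns. Every component contains a port, hence $H$ is connected. For a
port $j$, put $c_j=c(H-j)$. Each component of $H-j$ is even and contains a port,
because $G-j$ is connected.

For ports $j\ne k$, let $j$ have $s$ neighbors in the component of $H-j$
containing $k$, and put
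\[
 \phi_j(k)=\rho^{c_j-1}W(s)/W(e_j)\le1 .
\]
The other edges at $j$ are useless in $H-k$. Delete them for all ports $j\ne k$,
in order of increasing distance from $k$, and call the result $H_k$. The
components of $H-j$ not containing $k$ are intact when $j$ is treated. Therefore
$c(H_k)\le c_k+\sum_{j\ne k}(c_j-1)$, and
\[
 R(G)\le\prod_j\frac{W(e_j)}{W(d_j)}\cdot
 \sum_k\frac{\mu_k\rho^{c_k-1}}{W(e_k)}R(H_k)\prod_{j\ne k}\phi_j(k).
\]
Put $\phi'_j=\min(1,\phi_j/S)$. In (i), if an open row of degree $p$ in $H-k$ is
closed in $H_k$, then some port $j$ has dropped to a degree $s\le p$. In that
case $\phi_j(k)\le e^{\kappa-\beta_{s+1}}\le S$. So by induction the last sum is
always at most
\begin{equation}\label{ports}
 \sum_k\frac{\sigma_k\mu_k}{W(e_k)}\rho^{c_k-1}\prod_{j\ne k}\phi'_j(k).
\end{equation}

Take the ports $j$ with $c_j\ge2$ one at a time, and replace $\rho^{c_j-1}$ by
$\theta_j$ and $\phi'_j$ by $1$. We claim that \eqref{ports} does not decrease.
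In each component of $H-j$ choose a port $k$ nearest to $j$. Then
$\phi'_{j'}(k)=\phi'_{j'}(j)$ for every third port $j'$, and
$\sigma_k\mu_k/W(e_k)\ge Sx_d$. So the gain in these terms covers the loss in
the term $j$, provided that
\begin{equation}\label{cut}
 \frac{\mu_j(\rho^{c-1}-\theta_j)}{W(e_j)}\le
 x_d\sum_{l=1}^c\max\Bigl(0,\,S-\frac{\rho^{c-1}W(s_l)}{W(e_j)}\Bigr)
\end{equation}
for every partition $e_j=s_1+\dots+s_c$ with $c\ge2$.

Here $e_j\le d-\mu_j\le6$, so there are at most $23$ partitions. We may take
$S=S_2$ when $\mu_j=1$, and $S=1$ when $\mu_j=2$. Substitution verifies
\eqref{cut}. The closest instances are the partition $1+1$ with $\mu_j=1,2$ and
the partition $1+1+1$ with $\mu_j=2$. They read
\begin{gather*}
 \rho-1\le2x_d(S_2W(2)-1),\qquad \rho-\theta\le x_d(W(2)-1),\\
 2(\rho^2-1)\le3x_d(W(3)-\rho).
\end{gather*}
Making the replacement at every port gives (i) and (iii). Making it at every
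port except $i$ gives (ii), since each branch has at most $r-c$ neighbors
of~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BB}]
Let $r$ be the least row degree, so $2\le r\le N$. We must show $R(G)\le S_r$.
For a row $i$ of degree $r$ and a column $u\sim i$, put
\[
 B(i,u)=\sum_{k\sim u,\ k\ne i}\beta_{d_k},\qquad T_r=\ln\frac r{S_rW(r)} .
\]

\textbf{Case 1.} $r=2$. We use Lemma~\ref{expand}(iii) and call $(d_k,\mu_k)$
the type of $k$. Suppose some ports have totals $y$ and $\tau$, while the others
satisfy $y_k\le h\tau_k$. Then the bound is at most $h\exp(y/h-\tau-1)$, and at
most $ye^{-\tau}$ if $y\ge h$. We single out ports as follows.
\begin{itemize}
\item If no port has type $(3,2)$, single out none.
\item If one has type $(3,2)$ and another has type $(3,2)$ or $(4,2)$, single
out these two.
\item Otherwise single out the unique port of type $(3,2)$.
\end{itemize}
Let $h$ be the largest ratio $y_k/\tau_k$ among the types that can remain. For
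$d=4,5,6,7$ we obtain
\[
 R(G)\le0.9824,\quad 0.9239,\quad 0.9054,\quad 0.8957,
\]
respectively, which is less than $S_2$. The first value comes from the first
alternative with $h$ given by type $(4,2)$. The others come from the third
alternative with $h$ given by type $(5,2)$.

\textbf{Case 2.} Either $r=N$, or $3\le r<N$ and $B(i,u)<T_r$ for some $i,u$. If
$r=N$, let $u$ be a column of degree at most $N$. When all its rows have degree
$d$, Lemmas~\ref{expand}(i) and~\ref{basic}(i) give
\[
 R(G)\le d_ux_d\rho^{-d_u}\le Nx_d\rho^{-N}=1 .
\]
So we may assume that $u$ has a row $i$ of degree $r$. Since $T_r<N\kappa$ for
$3\le r<N$, in both situations $u$ has at most $d-2$ other rows.

Apply Lemma~\ref{expand}(i) with $p=r-1$, and let $a$ rows of $u$ have degree
$r$. Twins of degree $r-1$ in $G-u-k$ were already twins in $G$, by minimality
of $r$. Hence $\sigma_k=S_{r-1}$
\begin{itemize}
\item for all $k\ne i$, if $a=1$;
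\item for all $k$, if $2\le a\le r-2$;
\item for at least $r-1$ rows of degree $r$, if $a\ge r-1$ (take $r-1$ twins if
there are that many).
\end{itemize}
The resulting bound depends only on the degrees of the other rows of $u$. These
form a list of at most $d-2$ numbers in $[r,d]$, subject to $B(i,u)<T_r$ if
$r<N$. The table gives the worst list and its bound, rounded up. Each bound is
at most $S_r$.
\[
\begin{array}{cc|c|l|c|c|c}
d&r&T_r&\text{worst list}&\text{Case 2}&\text{Case 3}&S_r\\\hline
4&3&&4,4&.9989&&1\\
5&3&.5742&5,5,5&.9772&.942&.98\\
5&4&&5,5,5&.9901&&1\\
6&3&.5771&6,6,6,6&.9690&.913&.97\\
6&4&.6318&6,6,6,6&.9931&.981&.994\\
6&5&&6,6,6,6&.9978&&1\\
7&3&.5945&4,7,7,7&.9461&.894&.948\\
7&4&.6408&7,7,7,7,7&.9800&.956&.981\\
7&5&.6788&5,7,7,7,7&.9965&.994&.997\\
7&6&&6,6,7,7,7&.9996&&1
\end{array}
\]

\textbf{Case 3.} $3\le r<N$, and a row of degree $r$ lies on a separating edge
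with $c$ branches. We have $x_m\le\beta_mx_d/\kappa$ for $3\le m\le d$. Put
$h=W(r-c)x_d/\kappa$. Lemma~\ref{expand}(ii) gives
\[
 W(r)R(G)\le\rho^{c-1}\max_B\,(1+hB)e^{-B}=\rho^{c-1}he^{1/h-1}.
\]
Among $2\le c\le r-1$ this is largest at $c=2$. The resulting bounds on $R(G)$
are in the table.

\textbf{Case 4.} None of the above holds. Take a row $i$ of degree $r$. For each
$u\sim i$, the graph $G-i-u$ is connected and $B(i,u)\ge T_r$. Expansion along
$i$ gives
\[
 R(G)\le\sum_{u\sim i}e^{-B(i,u)}/W(r)\le S_r .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{CC}}\label{sec:large}

Now $N\ge7$. By Lemma~\ref{basic}(iii), Schrijver's argument with the weights
$W$ falls short by $\eta$ at each vertex of degree $d$. We recover this amount
by lowering the weight of a vertex whose surroundings are not complete
bipartite.

Put
\[
 \delta=\frac{240\,\eta}{(N+1)(31N-47)} .
\]
Let $\delta_s=(N-s)\delta$ for $2\le s\le N$, and $\delta_s=0$ for all other
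$s$. Put $\zeta_r=\sum_{s\ge r}\delta_s$, $\zeta=\zeta_1=\zeta_2$ and
$\Gamma=\kappa+\zeta$. Define $\omega_N=0$ and
\begin{align*}
 \omega_s&=\beta_{s+1}-\kappa-\frac{\zeta_1+\dots+\zeta_s}{s(s+1)}
   +\frac{\zeta_s}s\quad(1\le s<N),\\
 g(s,m)&=\omega_s+\dots+\omega_{m-1}-2\zeta_s\quad(1\le s<m\le d),\\
 V_r&=r^2\ln(1+1/r)-A_r-\kappa,\qquad \alpha_r=(A_r+\Gamma)/r,\\
 D(a,r)&=\frac ar\,\alpha_{r+1}-\alpha_{a+1}+\ln\frac{a+1}{1+a^2/r}.
\end{align*}
Finally, let $\Theta_r=\zeta$ for $r\le4$, and
$\Theta_r=\min\bigl(\zeta,\frac{1.27}r\sum_ss\delta_s\bigr)$ for $r\ge5$. The
following inequalities are proved in Section~\ref{sec:ineq}.

\begin{lemma}\label{ineq}\quad
\begin{enumerate}
\item[(i)] We have $\omega_s\ge2\zeta_s$. Hence $g(s,m)$ is nonnegative and
nonincreasing in $s$.
\item[(ii)] For each partition $m=s_1+\dots+s_k$ with $m\le N$ and $k\ge2$,
\[
 e^{(k-1)\kappa+k\zeta}-1\le\sum_{l:\,s_l\le m/2}s_l\bigl(1-e^{-g(s_l,m)}\bigr).
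\]
\item[(iii)] For $2\le r<N$, we have
$\sum_s\delta_s\min(s,r)^2+(r+1)\zeta_r\le V_r$.
\item[(iv)] For $1\le a\le r<N$, we have
$D(a,r)\ge\min(2\zeta,(r-a)\Theta_r)$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $M$ be a perfect matching of $G$. A subset of $M$ is \textbf{complete} if
its vertices induce a complete bipartite graph. For a vertex $v$ of degree $r$,
let $e_0\in M$ cover $v$, and let $e_1,\dots,e_{r-1}\in M$ cover its other
neighbors. Let $P_s(v)$ be the probability that $e_0$ together with a random
$s$-subset of $\{e_1,\dots,e_{r-1}\}$ is not complete. For $s\ge r$, set
$P_s(v)=1$. Put
\[
 \psi(v)=f(r)-\frac1r\sum_s\delta_sP_s(v)\quad(r<d),\qquad
 \psi(v)=f(d)\quad(r=d).
\]
For a component $X$, put $\kappa(X)=\kappa+\zeta_r$ if $X\cong K_{r,r}$, and
$\kappa(X)=\kappa$ otherwise. Define
\[
 \Psi(G,M)=\sum_X\kappa(X)+\frac12\sum_v\psi(v).
\]
\end{definition}

Let $M$ be uniformly random. We will prove that
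\begin{equation}\label{Psi}
 \ln\PM(G)\le\E\Psi(G,M).
\end{equation}
In a component $K_{r,r}$ every vertex has $\psi(v)=f(r)-\zeta_r/r$. So
$\Psi\le\kappa c(G)+\frac12\sum_vf(d_v)$, and \eqref{Psi} implies
Theorem~\ref{CC}.

\begin{lemma}\label{delete}
Delete a set of edges disjoint from $M$, and let $s_v$ be the new degree of $v$.
Then $\Psi$ decreases by at least $\frac12\sum_{v:\,s_v<d_v}g(s_v,d_v)$.
\end{lemma}

\begin{proof}
Delete the edges one at a time. Away from the ends of the edge, $\psi$ does not
increase. Suppose an end drops from degree $s+1$ to $s$, and its probabilities
change from $P_j$ to $P'_j$. Then $P_j\le j/s+P'_j$ for $j<s$, and
$P_j\le1=P'_j$ for $j\ge s$. Since
$\sum_j\delta_j\min(j,s)=\zeta_1+\dots+\zeta_s$, its value of $\psi$ falls by at
least $\kappa+\omega_s$. For $s=N$ this follows directly from $\beta_d=\kappa$.

The two halves of $\kappa$ pay for the one component that an edge deletion can
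create. At the end, each new component $K_{s,s}$ costs a further $\zeta_s$,
which we charge to a vertex of it that has lost an edge.
\end{proof}

Write $G\ominus e$ for $G$ with both ends of $e$ deleted. For $e\in M$, let
$\psi_e(v)$ be the value of $\psi(v)$ in $(G\ominus e,M-e)$, with $\psi_e(v)=0$
if $v\in e$.

\begin{lemma}\label{drift}
If $d_v\ge2$, then $\E\sum_{e\in M}(\psi(v)-\psi_e(v))\ge\ln d_v$.
\end{lemma}

\begin{proof}
Let $r=d_v$. Only $e_0,\dots,e_{r-1}$ contribute. Removing a random one of
$e_1,\dots,e_{r-1}$ does not decrease $P_s(v)$ on average. By
Lemma~\ref{basic}(iii) this settles $r<d$, and for $r=d$ it remains to show
$\E\sum_s\delta_sP_s(v)\ge\eta$.

Condition on the subgraph $Q$ induced by the vertices of $e_0,\dots,e_N$. Then
$M$ restricts to a uniformly random perfect matching of $Q$. Join two of the
$e_i$ if they do not form a complete pair, and call the resulting graph $J$. As
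$Q$ has at least three missing edges, $J$ has at least two edges.

Suppose the edges of $J$ form a path of length two, with center $ij\in M$. Then
$ij$ meets every missing edge of $Q$. One of $i,j$ is on two missing edges and
the other is on one or two. It follows that no other edge of $Q$ meets all the
missing edges. The edge $ij$ is used with probability at most
$1/(1+(N-2)^2/N)<1/4$. So with probability at least $3/4$, the graph $J$
contains two disjoint edges, a star with three edges, or a triangle.

For a lower bound on $P_s(v)$ we may suppose that the configuration avoids
$e_0$. A given $k$-set lies in the random $s$-set with probability
$p_k=\binom sk/\binom Nk$, and
\[
 \sum_s(N-s)p_k=\frac{(N+1)(N-k)}{(k+1)(k+2)} .
\]
The path and the three other configurations give, respectively,
\[
 P_s(v)\ge 2p_2-p_3,\quad 2p_2-p_4,\quad 3p_2-3p_3+p_4,\quad 3p_2-2p_3 .
\]
The sums $\sum_s\delta_sP_s(v)$ are thus at least $\delta(N+1)/60$ times
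$7N-11$, $8N-12$, $8N-11$ and $9N-12$. The expectation is therefore at least
$\delta(N+1)(31N-47)/240=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CC}]
We prove \eqref{Psi} by induction on the number of edges. By Lemma~\ref{delete}
and additivity over components, we may assume that $G$ is elementary. Equality
holds for $K_{r,r}$, so assume that $G$ is not complete bipartite.

\textbf{Case 1.} $G\ominus ij\cong K_{r,r}$ for some edge $ij$ and some $r<N$.
Then $r\ge2$. Let $i$ and $j$ have degrees $a+1$ and $b+1$. Then
$\PM(G)=r!(1+ab/r)$, and $m=2r-a-b\ge1$ edges are missing. We show
$\Psi(G,M)\ge\ln\PM(G)$ for every $M$.

\textbf{Subcase 1-1.} $m=1$. On each side, the vertex of degree $r$ has
$\psi=f(r)-\zeta_r/r$. The values $P_s$ at the other $r$ vertices sum to
$\min(s,r)^2/r$. Hence, by Lemma~\ref{ineq}(iii),
\[
 r(r+1)\bigl(\Psi-\ln\PM(G)\bigr)
 =V_r-\sum_s\delta_s\min(s,r)^2-(r+1)\zeta_r\ge0 .
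\]

\textbf{Subcase 1-2.} $m\ge2$. Let $\pi_s$ be the probability that a random
$(s+1)$-subset of $M$ is not complete, with $\pi_s=1$ for $s>r$. All degrees are
at most $r+1$. So counting complete subsets shows that
$\sum_v(1-P_s(v))/d_v\ge1-\pi_s$, where $v$ runs over either side. Together with
$(1+ab/r)^2\le(1+a^2/r)(1+b^2/r)$, this gives
\begin{align*}
 \Psi-\ln\PM(G)
 &\ge\Gamma+\frac12\sum_v\Bigl(f(d_v)-\frac\zeta{d_v}\Bigr)
   -\sum_s\delta_s\pi_s-\ln\PM(G)\\
 &\ge\tfrac12D(a,r)+\tfrac12D(b,r)-\sum_s\delta_s\pi_s .
\end{align*}
By Lemma~\ref{ineq}(iv), it suffices to show
$\sum_s\delta_s\pi_s\le\min(\zeta,m\Theta_r/2)$. The bound $\zeta$ is clear, so
let $r\ge5$. For $2\le s\le r$, put $w=(s-1)/(r-1)$. The probability that the
random subset spans at least one of two given missing edges is at most
\[
 \frac{(s+1)s}{(r+1)r}\Bigl(2-\frac{(s-1)(s-2)}{(r-1)(r-2)}\Bigr)
 \le\frac sr\cdot\frac{1+2w}3\Bigl(2-\frac{w(4w-1)}3\Bigr)\le1.27\,\frac sr .
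\]
Summing over all pairs of missing edges counts each incomplete subset at least
$m-1$ times. So $\pi_s\le\frac m2\cdot1.27s/r$, which also holds for $s>r$.

\textbf{Case 2.} There is no such edge. Put $p_e=\Pr(e\in M)$ and
$c_e=\sum_X\kappa(X)-\kappa$, where $X$ runs over the components of
$G\ominus e$. If $e$ is not separating, then $c_e=0$. If $e$ has $k$ branches,
then $c_e\le(k-1)\kappa+k\zeta$.

For a separating edge $vu$ and a third vertex $w$, let $s$ be the number of
neighbors of $v$ in the branch containing $w$. Put $g_{v,u}(w)=g(s,d_v-1)$. For
other edges $vu$, put $g_{v,u}=0$. If $uw$ is an edge, then the edges from $v$
to the branches not containing $w$ are useless in $G\ominus uw$. Delete all such
edges, for both ends of $uw$. Induction and Lemma~\ref{delete} give
\begin{multline*}
 \ln\PM(G\ominus uw)\le\E\bigl(\Psi(G\ominus uw,M-uw)\mid uw\in M\bigr)\\
 -\frac12\sum_{v\sim u,\,v\ne w}g_{v,u}(w)-\frac12\sum_{v\sim w,\,v\ne u}g_{v,w}(u).
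\end{multline*}
Let $G$ have $2n$ vertices, and insert this into the identity
\[
 n\ln\PM(G)=\sum_ep_e\bigl(\ln\PM(G\ominus e)-\ln p_e\bigr).
\]
By Lemma~\ref{elem}, if $vu\notin M$, then $g_{v,u}$ has the same value at the
partners of $u$ and of $v$. Using Lemma~\ref{drift} as well, we obtain
\[
 2n\bigl(\ln\PM(G)-\E\Psi\bigr)\le
 \sum_v\sum_{w\sim v}p_{vw}\ln\frac{a_v(w)}{d_v\,p_{vw}},
\]
where
\[
 a_v(w)=\exp\Bigl(c_{vw}-\sum_{u\sim v,\,u\ne w}g_{v,u}(w)\Bigr).
\]
By Jensen's inequality it remains to show $\sum_{w\sim v}a_v(w)\le d_v$ for
each~$v$.

Fix $v$, put $m=d_v-1$, and call the neighbors of $v$ terminals. For a terminal
$u$, call a component of $G-v-u$ light if it has at most $m/2$ terminals. Let
$L_u$ consist of $u$ and the terminals in its light components.

Suppose a terminal $u'$ lies in a light component $X$ of $u$. The component of
$G-v-u'$ containing $u$ is then not light, so $L_{u'}\subseteq X$. If neither of
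$u,u'$ lies in a light component of the other, then $L_u\cap L_{u'}=\emptyset$.
Thus any two of the sets $L_u$ are nested or disjoint.

We claim that $\sum_{w\in L_u}a_v(w)\le|L_u|$, even if only the terms $g_{v,u'}$
with $u'\in L_u$ are kept in the exponent. This is clear if $vu$ is not
separating. Otherwise, the $s_l$ terminals of a light component are partitioned
by smaller sets $L_{u'}$. By induction on $|L_u|$ they contribute at most
$s_le^{-g(s_l,m)}$. The terminal $u$ contributes at most $e^{c_{vu}}$, and
Lemma~\ref{ineq}(ii) proves the claim. Summing over the maximal sets $L_u$
completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{ineq}}\label{sec:ineq}

The first values of the constants are as follows.
\[
\begin{array}{c|cccc}
N&7&8&9&10\\\hline
\kappa&.106171&.095729&.087165&.080015\\
\eta&.027360&.022054&.018196&.015296\\
\delta&.0048283&.0029259&.0018823&.0012689\\
\zeta&.07242&.06144&.05270&.04568
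\end{array}
\]
We have $V_N=N^2\eta$. For $r\ge3$, expansion in powers of $1/r$ gives
\begin{equation}\label{V}
 0<V_r-V_{r-1}=r\Bigl(r\ln\frac{r+1}r-(r-1)\ln\frac r{r-1}\Bigr)<\frac1{2r}.
\end{equation}
Also $V_r+\kappa$ exceeds $0.928$, $1.085$, $1.203$, $1.298$ for $r=2,3,4,5$,
and $V_{11}+\kappa<1.654$. In particular $\eta>N^{-2}$. These facts and
$\kappa<1/(N+1)$, with direct evaluation at $N=10,11$, show that for $N\ge10$,
\begin{equation}\label{ten}
\begin{gathered}
 \kappa\le0.081,\qquad V_N\ge1.529,\qquad N\eta\le0.153,\\
 N(N+\tfrac12)^2\delta\le1.4,\qquad \zeta\le0.046,\qquad N\Gamma\le1.45 .
\end{gathered}
\end{equation}
The second line uses $(N+\frac12)^2\delta\le9.15\eta$,
$\zeta=\binom{N-1}2\delta<3.9\eta$ and $N(\kappa+\eta)<1$.

\begin{proof}[Proof of (i)]
For $N\le9$, substitute. The closest instance is $N=7$, $s=4$, where
$\omega_4>0.0582$ and $2\zeta_4<0.0580$.

Let $N\ge10$ and $b_s=\beta_{s+1}-\kappa$. For $s\le3$ it suffices that
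$b_s\ge0.116>2\zeta$. For $r<N$,
\[
 r(r-1)(\beta_r-\beta_{r+1})=\frac{2(A_{r+1}+\kappa)}{r+1}-r\ln(1+1/r).
\]
Since $A_r/r$ increases, this is at least $0.47$ for $r=5$ and at least $0.5$
for $r\ge6$. For $r=N$ the left side is $N\kappa>0.74$. Put $x=N-s$. Summing
over $r$ shows that $sNb_s/x$ is at least $0.47$ for $s\ge4$, at least $0.5$ for
$s\ge5$, and at least $0.74$ for $x=1$.

For $s\ge4$ we have $\zeta_s=\binom{x+1}2\delta$, and
$\sum_j\zeta_j\le(N^3-N)\delta/6$. Hence
\[
 \frac{sN}x(b_s-\omega_s+2\zeta_s)\le
 N\delta\Bigl(\frac{(2s-1)(x+1)}2+\frac{N^3-N}{6(s+1)x}\Bigr).
\]
For $x\ge2$, the two terms in the bracket are at most $(N+\frac12)^2/4$ and
$(N+\frac12)^2/12$. For $x=1$, their sum is less than
$2N-3+N^2/6\le(N+\frac12)^2/3$. So the right side is at most $1.4/3<0.47$,
proving (i).

The bounds on the second term also give $\omega_s\ge\frac23b_s$ for $s\ge4$. The
same holds for $s=3$ since $\zeta/4\le b_3/3$, and $\omega_s\ge b_s$ for
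$s\le2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $C(s,m)=s(1-e^{-g(s,m)})$, which is nondecreasing in $m$. We claim that,
whenever the second argument is at most $N$,
\begin{equation}\label{cap}
 C(s,2s+1)\ge0.3,\qquad C(s,2s)\ge0.15 .
\end{equation}
For $N\le9$, substitute. The smallest values occur at $N=7$, namely
$C(1,3)>0.301$, $C(3,7)>0.301$ and $C(1,2)>0.168$.

For $N\ge10$, use $b_j\ge A_{j+1}/(j(j+1))-0.081$ and the bounds on $\omega_j$
above. They give $g(s,2s+1)\ge0.40$, $0.20$, $0.12$, $0.09$ for $s=1,2,3,4$. For
$s\ge5$,
\[
 g(s,2s+1)\ge\frac13\sum_{j=s+1}^{2s}\Bigl(\frac1j-\frac1{2s+1}\Bigr)\ge0.062 .
\]
Each of these bounds retains at least half its value when the last term is
dropped. This proves \eqref{cap}.

Put $\ell=k-1$. Either the $\ell$ smallest parts are all less than $m/2$, or
there are just two equal parts. In both cases the right side of (ii) is at least
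$0.3\ell$.

The left side is $e^{\ell\Gamma+\zeta}-1$, a convex function of $\ell$. For
$N\ge10$ it is at most $0.3\ell$: check $\ell=1$ and $\ell=11$ by \eqref{ten},
and use $N\Gamma\le1.45$ for larger $\ell$. For $N\le9$ the same bound holds by
substitution, except when $N\le8$ and $\ell\ge N-2$. There the left side is at
most $0.36\ell$, the $\ell$ smallest parts equal $1$, and
$C(1,m)\ge C(1,6)>0.42$.
\end{proof}

\begin{proof}[Proof of (iii)]
The left side is at most $(r^2+r+1)\zeta$. It is also at most
\[
 \sum_ss^2\delta_s+N\delta=\delta\Bigl(\frac{N^2(N^2-1)}{12}+1\Bigr)=:U .
\]
For $N\le9$, the first bound settles $r\le3$, and $U<1.02<V_4$ settles the rest.

Let $N\ge10$, so that $U\le0.686V_N$. Interpolate $V_r$ linearly between
integers and put $r_0=0.4N$. For $r\ge r_0$, \eqref{V} and \eqref{ten} give
$V_r\ge V_N-\frac12\ln2.5>U$. By \eqref{V}, the ratio $V_r/(r^2+r+1)$ decreases
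for $r\ge2$. So the range $r\le r_0$ follows from
$U/\zeta\ge N^2/6+N/2+1\ge r_0^2+r_0+1$.
\end{proof}

\begin{proof}[Proof of (iv)]
We have $D(r,r)=0$, so let $a<r$. Put $x=r-a$ and $y=x/r$. Then
\begin{equation}\label{D}
 D(a,r)=(1-y)\alpha_{r+1}-\alpha_{a+1}-\ln\Bigl(1-\frac{ay}{a+1}\Bigr).
\end{equation}
This decreases as $\Gamma$ grows, and always $\Gamma<0.1787$ and $\zeta<0.0725$.

First let $a\le3$. Evaluation gives $D(a,a+1)>0.086>\zeta$ and
$D(a,a+2)>0.155>2\zeta$. For larger $r$, replace $\alpha_{r+1}$ in \eqref{D} by
the smaller number $\alpha_{a+3}<0.73$. The result increases with $y$ for
$y\ge2/(a+2)$, so $D(a,r)\ge D(a,a+2)$.

Now let $a\ge4$. It suffices to prove $D(a,r)/y\ge1.27\sum_ss\delta_s$. For
$N=7,8,9$ there are at most ten pairs $(a,r)$. The left side is smallest at
$(N-2,N-1)$, where it exceeds $0.314$, $0.301$, $0.288$, respectively. The right
side is below $0.307$, $0.287$, $0.268$.

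Let $N\ge10$. Put $\widehat V_j=V_j-\zeta$ and
$\Delta_j=\alpha_{j+1}-\alpha_j=\widehat V_j/(j(j+1))$. By \eqref{V}, the three
sequences
\[
 \Delta_j,\qquad (\widehat V_j-0.57)/j,\qquad (2\widehat V_j-0.3)/(j+1)
\]
decrease for $j\ge5$. For such $j$ we also have $\Delta_j<0.32/j$ and
$(j-1)/j-\alpha_j\ge(\widehat V_j-0.57)/j$. Apply $-\ln(1-w)\ge w+w^2/2$ in
\eqref{D} to obtain
\begin{align*}
 \frac{D(a,r)}y&\ge a\Delta_r+\Bigl(\frac a{a+1}-\alpha_{a+1}\Bigr)+0.32y
 \ge(r-1)\Delta_r+\frac{\widehat V_r-0.25}r\\
 &\ge\frac{2\widehat V_r-0.3}{r+1}
 \ge\frac{2V_N-2\zeta-1/N-0.3}N\ge1.67N\eta .
\end{align*}
On the other hand,
\[
 \sum_ss\delta_s=\frac{40(N-1)(N-2)(N+3)}{(N+1)(31N-47)}\,\eta\le1.31N\eta ,
\]
and $1.27\cdot1.31<1.67$.
\end{proof}

\end{document}
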